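# When does renormalized entropy detect more than Kullback-Leibler entropy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quian Quiroga et al. showed that the renormalized entropy never exceeds the Kullback-Leibler entropy in absolute value. In their exchange with Kopitzki et al. they inferred that it is unlikely to reveal more about epileptic seizures.

We decide this question for band-averaged periodograms in the limit of many bands. We compute the largest gain in detection probability that renormalized entropy achieves, over all seizure spectra, at a given false alarm probability. For windows of $N$ samples and bands of $M$ frequencies, the gain vanishes if and only if $M\gg N^{1/3}$. For $M\ll N^{1/3}$, renormalized entropy reliably detects changes to which Kullback-Leibler entropy is blind. The cause is the noise in the reference spectrum. If the reference is heated once, by an explicit amount, Kullback-Leibler entropy is asymptotically at least as good for every bandwidth and every kind of seizure.

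---

We owe our starting point to Quian Quiroga, Arnhold, Lehnertz and Grassberger [1,2]. By a spectrum we mean a strictly positive probability vector with $n$ components. Write $K(p|q)=\sum_kp_k\log(p_k/q_k)$ for the Kullback-Leibler (KL) entropy, and $q^{(\beta)}_k=q_k^\beta/\sum_jq_j^\beta$. Given a non-uniform reference $q$, let $\tilde q=q^{(\beta)}$, where the real number $\beta=1/T_{\rm eff}$ is fixed by $\sum_k(\tilde q_k-p_k)\log q_k=0$. The renormalized entropy (RE) of Saparin et al. [3] is the difference of Shannon entropies $\Delta H=H[p]-H[\tilde q]$. It was proved in [1] that

$$R\equiv-\Delta H=K(p|\tilde q)=K(p|q)-K(\tilde q|q)\le K(p|q).\tag{1}$$

This is an instance of information projection [4]. Since $K(p|q^{(\beta)})$ is convex in $\beta$ and stationary at $\tilde q$, we also have

$$R=\min_\beta K(p|q^{(\beta)}).\tag{2}$$

From Eq. (1) and from EEG recordings, refs. [1,2] concluded, against Kopitzki et al. [5,6], that RE is very unlikely to be the more useful quantity. But a smaller statistic also has a smaller alarm threshold, so Eq. (1) cannot decide this. Later work extended the relation to nonextensive entropies [7] and applied RE to maps and to gait data [8]. We know of no work that proves or refutes the conclusion.

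Some of our ingredients have precedents. The local power of quadratic tests for equality of spectra is known [9]. So is the contrast between detection rates $n^{-1/2}$ and $n^{-1/4}$ in other problems with many parameters [10]. Ref. [5] noted that cooling an estimated spectrum amplifies its noise. The effect found below is instead a bias, akin to the attenuation of correlations by measurement error [11].

Let $r$ be the true background spectrum and $f$ the true spectrum in the window under test. The measured spectra are

$$p_k=\frac{f_kX_k}{S},\qquad q_k=\frac{r_kY_k}{S'},\tag{3}$$

where $S,S'$ normalize. All $X_k,Y_k$ are independent gamma variables of mean one, with integer shapes $M$ and $L$ respectively, and $1\le M\le L$. This is the standard model for averages of $M$ and $L$ periodogram ordinates [12]. It is exact for independent windows of circularly stationary Gaussian signals whose spectra are constant within bands. A single reference window, as used in [1,2,5], corresponds to $L=M$.

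We let $n\to\infty$, and $M,L,r,f$ may depend on $n$ arbitrarily. Put $\ell_k=\log r_k-\sum_jr_j\log r_j$. We assume that, for some fixed $c>0$,

$$c\le nr_k\le 1/c,\qquad V\equiv\sum_kr_k\ell_k^2\ge c.\tag{4}$$

Thus the background has bounded dynamic range and is not white. Nothing is assumed about $f$.

A detector is calibrated after its reference has been recorded. For a statistic $T$, such as $R$ or $K=K(p|q)$, let $t_T(\alpha)$ be the upper $\alpha$-quantile of $T$ given $q$, when $f=r$. The detection probability is

$$\pi_T(\alpha,f)=P\{T>t_T(\alpha)\}.$$

We fix $0<\alpha<1$ and put $z=\Phi^{-1}(1-\alpha)$, with $\Phi$ the standard normal distribution function. With $\psi$ the digamma function and $\|\cdot\|$ the Euclidean norm, define

$$\tau^2=\Big(1+\frac1M\Big)\psi'(M+1)-\frac1M,\qquad \sigma^2=\Big(\tau^2+\frac{\psi'(L)}M\Big)\|r\|^2,\qquad \kappa=\frac1{2VL^2\sigma},\tag{5}$$

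and

$$A(\kappa)=\sup_{u\ge0}\Big\{\Phi\big(u+\kappa-(\sqrt\kappa-\sqrt u)_+^2-z\big)-\Phi(u-z)\Big\}.\tag{6}$$

We write $x\ll y$ for $x/y\to0$, and $x\asymp y$ if $x/y$ stays between two positive constants. We shall see that $\sigma\asymp1/(M\sqrt n)$, so that $\kappa\asymp M\sqrt n/L^2$.

Our first main point is that the single number $\kappa$ decides the comparison. Under (3) and (4):

**(i)** *The largest gain of RE over KL entropy is*

$$\sup_f\,[\pi_R(\alpha,f)-\pi_K(\alpha,f)]=A(\kappa)+o(1).\tag{7}$$

*It tends to zero if and only if $L^2\gg M\sqrt n$.*

**(ii)** *Let $\kappa\to\infty$, which means $L\sigma\ll\sqrt\sigma$. If $f=r^{(1+\theta)}$ with $\theta>0$ and $L\sigma\ll\theta\ll\sqrt\sigma$, then $\pi_R\to1$ while $\pi_K\to\alpha$.*

**(iii)** *RE is never uniformly better: in all cases $\liminf\,\sup_f[\pi_K-\pi_R]\ge1-\alpha$.*

The function $A$ is continuous and nondecreasing, and it vanishes only at zero. The two arguments of $\Phi$ in (6) differ by at most $\kappa$, so

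$$A(\kappa)\le2\Phi(\kappa/2)-1.$$

Equality holds for $\kappa\le2z/3$, as one sees by taking $u=z-\kappa/2$. Also $A\le1-\alpha$, and taking $u=\kappa^{-1/2}$ shows that $A\to1-\alpha$ as $\kappa\to\infty$.

For $L=M$ and windows of $N\asymp nM$ samples, $\kappa\asymp(N/M^3)^{1/2}$. This gives the threshold $M\asymp N^{1/3}$.

For fixed $M$ and $L$, the range in (ii) is $n^{-1/2}\ll\theta\ll n^{-1/4}$. No detector can improve on its lower end. Indeed, the KL entropy between the laws of the unnormalized data is $O(nM\theta^2)$, so by Pinsker's inequality they are indistinguishable when $\theta\ll n^{-1/2}$.

To prove these claims we expand $K$, then expand $K-R$, and then compare the thresholds. By passing to subsequences we may assume that $\kappa$ converges in $[0,\infty]$. Suprema over $f$ are treated by allowing an arbitrary sequence of spectra $f$. Constants $C$ do not depend on $n,M,L$, and $O_P,o_P$ denote orders in probability.

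We begin with some moments. The $j$th cumulants of $X=X_k$ and of $\log X$ are $O(M^{1-j})$ for $j\ge2$, and $E\log X=O(1/M)$. Hence

$$E|X-1|^j+E|\log X|^j\le C_jM^{-j/2},$$

and likewise for $Y$ with $L$. Put

$$\varphi(x)=x\log x-x+1,\qquad a=E\varphi(X),\qquad \zeta_k=\varphi(X_k)-aX_k,\qquad \eta_k=\log Y_k-E\log Y_k.$$

Since $0\le\varphi(x)\le(x-1)^2$, we have $a\le1/M$ and $E\zeta^4\le C/M^4$.

Weighting a gamma law by $X^j$ raises its shape by $j$. This gives $a=\psi(M+1)-\log M$. Using $\zeta-1=X(\log X-1-a)$, it also gives

$$E\zeta=E[\zeta X]=0,\qquad E\zeta^2=\tau^2,\qquad E\eta^2=\psi'(L),\qquad E[Y\eta]=\frac1L.\tag{8}$$

As $\tau>0$ and $M^2\tau^2\to1/2$ for large $M$, we have $\tau\asymp1/M$. Therefore, with $\epsilon=(nM)^{-1/2}$,

$$\sigma\asymp\tau\|r\|\asymp\frac1{M\sqrt n},\qquad \epsilon^2\ll\sigma,\qquad \epsilon\le CL\sigma.\tag{9}$$

Next we derive an *exact decomposition of the KL entropy*. For later use we allow any reference $s$ that depends only on $Y$. Define

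$$\gamma_k=\log(r_k/s_k)-K(r|s),\qquad m_s=K(r|s)+a,\qquad W_s=\sum_kr_k[\zeta_k+\gamma_k(X_k-1)],$$

$$d_k=r_k\varphi(f_k/r_k)\ge0,\qquad h=\sum_kd_k=K(f|r),\qquad Q=\sum_kd_kX_k.$$

Inserting (3) gives

$$S[K(p|s)-m_s]=\sum_kf_k\big[\zeta_k+X_k\log(f_k/r_k)+X_k\gamma_k\big]-\varphi(S).$$

Since $f_k\log(f_k/r_k)=d_k+f_k-r_k$ and $\sum_k r_k\gamma_k=0$, this becomes

$$S[K(p|s)-m_s]=W_s+Q+\sum_k(f_k-r_k)(\zeta_k+X_k-1+\gamma_kX_k)-\varphi(S).\tag{10}$$

We use (10) first to *locate the thresholds*. Let $s=q^{(1+b)}$, where $b\in[-1,0]$ depends only on $Y$ and is $O_P(1/L)$. With $\bar\eta=\sum_k r_k\eta_k=O_P((nL)^{-1/2})$,

$$\gamma_k=-b\ell_k-(1+b)(\eta_k-\bar\eta).$$

The $\ell_k$ are bounded, so $\sum_k\gamma_k^4=O_P(n/L^2)$.

Given $Y$, the terms of $W_s$ are independent and centered. By (8), their total variance is

$$\sigma_s^2=\sum_kr_k^2(\tau^2+\gamma_k^2/M),$$

which is at least $\sigma^2/C$ and is $O_P(\sigma^2)$. Their fourth moments sum to $O_P(\sigma^4/n)$. By the Berry-Esseen inequality, the conditional distribution function of $W_s/\sigma_s$ is uniformly within $O_P(n^{-1/2})$ of $\Phi$. For $s=q$, Chebyshev's inequality gives

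$$\sum_k r_k^2\gamma_k^2=\psi'(L)\|r\|^2+O_P(n^{-3/2}/L),$$

and hence $\sigma_q/\sigma\to1$ in probability.

When $f=r$ we have $S=1+O_P(\epsilon)$, so (10) reads $K(p|s)=m_s+W_s+o_P(\sigma)$. By Markov's inequality, an event of small probability has small conditional probability for most $Y$. Thus, for any statistic $T$ and any $m$ depending only on $Y$,

$$T=m+W_s+o_P(\sigma)\ \text{ for }f=r\quad\Longrightarrow\quad t_T(\alpha)=m+z\sigma_s+o_P(\sigma).\tag{11}$$

In the same way, $T=m+O_P(\sigma)$ implies $t_T=m+O_P(\sigma)$. In particular, (11) gives $t_K=m_q+z\sigma+o_P(\sigma)$.

We now find *the detection probability of KL entropy for arbitrary $f$*. For $x\le n^{1/4}$ we have $\varphi(x)\ge(x-1)^2/(2n^{1/4})$, because $\varphi''(x)=1/x$. For larger $x$ we have $\varphi(x)\ge x(\frac14\log n-1)$. Applying these bounds to $x=f_k/r_k$, we get for large $n$

$$\frac{\|f-r\|^2}M\le\frac{Cn^{-3/4}h}M+\frac{Ch^2}{\log^2n}\le\frac{C(h+\sigma)^2}{\log^2n}.\tag{12}$$

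For $s=q$, the explicit sum in (10) equals

$$\sum_k(f_k-r_k)(\zeta_k+X_k-1-\eta_kX_k)+\bar\eta\sum_k(f_k-r_k)(X_k-1).$$

Both sums have independent centered terms and variance at most $C\|f-r\|^2/M$. Moreover $E\varphi(S)\le\|f\|^2/M$. This is $o(h+\sigma)$ by (9), (12) and the bound $h\le\log(n/c)$. Hence, for every sequence $f$,

$$S(K-m_q)=W_q+Q+o_P(h+\sigma).\tag{13}$$

Along a further subsequence, either $h/\sigma\to\infty$ or $h=O(\sigma)$.

Suppose first that $h/\sigma\to\infty$. For $\lambda>0$, Jensen's inequality gives

$$Ee^{-Q/(\lambda h)}\le Ee^{-X/\lambda}=\big(1+1/(\lambda M)\big)^{-M}\le\lambda.$$

Thus $P(Q\le\lambda h)\le e\lambda$. Since $S=O_P(1)$, Eq. (13) shows that $(K-m_q)/\sigma\to\infty$ in probability. So $\pi_K\to1$, and RE gains nothing on such spectra.

Suppose next that $h=O(\sigma)$. Then (12) gives $\|f\|^2/M=O(\epsilon^2)$ and $S=1+O_P(\epsilon)$. Narrow spectral lines can keep $Q/\sigma$ random, so we separate them. Let

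$$B=\{k:d_k>h/\sqrt n\},\qquad h_0=\sum_{k\notin B}d_k,\qquad U=\frac1\sigma\Big(h_0+\sum_{k\in B}d_kX_k\Big).$$

The difference $Q-\sigma U$ is centered with variance at most $h^2/\sqrt n$. Since $|B|\le\sqrt n$, the terms of $W_q$ with $k\in B$ have total variance $O(\sigma^2/\sqrt n)$. Let $\sigma Z$ be the sum of the other terms. Then $Z$ is asymptotically standard normal and independent of $U$, and

$$\frac{K-t_K}\sigma=Z+U-z+o_P(1),\qquad \pi_K=E\,\Phi(U-z)+o(1).\tag{14}$$

As $U\ge0$, the two cases together show that

$$\inf_f\pi_K(\alpha,f)\ge\alpha-o(1).\tag{15}$$

We turn to *the difference between the two entropies*. Put

$$D=\sum_k(q_k-p_k)\log q_k,\qquad \Lambda(b)=\log\sum_kq_k^{1+b}-b\sum_kq_k\log q_k.$$

Then $K(p|q^{(1+b)})=K+bD+\Lambda(b)$, and (2) gives

$$K-R=J(D),\qquad J(x)=\sup_b[-bx-\Lambda(b)].\tag{16}$$

The function $J$ depends only on the reference, and $J(0)=J'(0)=0$. The maximizing $b$ solves $\Lambda'(b)=-x$. It satisfies $J'(x)=-b$ and $J''(x)=1/\Lambda''(b)$.

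To control $\Lambda''$, let $F(\beta)=n^{-1}\sum_k(nr_kY_k)^\beta$, so that $\Lambda''(b)=(\log F)''(1+b)$. For $j\le2$ and $\beta\in[0,2]$, our moment bounds give

$$\operatorname{Var}F^{(j)}(\beta)\le C/n,\qquad E\sup_{0\le\beta\le2}|F^{(j+1)}(\beta)|\le C.$$

Applying Chebyshev's inequality on a finite grid and then refining the grid, we obtain $F^{(j)}-EF^{(j)}=o_P(1)$ uniformly on $[0,2]$. The mean

$$EF(\beta)=\frac{\Gamma(L+\beta)}{\Gamma(L)L^\beta}\,\frac1n\sum_k(nr_k)^\beta$$

is bounded away from zero. Therefore, uniformly for $|b|\le1$,

$$\Lambda''(b)=v(1+b)+\psi'(L+1+b)+o_P(1),\tag{17}$$

where $v(\beta)$ is the variance of $\ell$ under $r^{(\beta)}$. We have $v(1)=V$. Since $\ell$ is bounded and $r^{(\beta)}_k\asymp r_k$, also $v\asymp1$ and $|v'|\le C$ on $[0,2]$.

Integrating (17) gives

$$-\Lambda'(-1)=\int_0^1v+\frac1L+o_P(1),\qquad \Lambda'(1)\ge\int_1^2v-o_P(1).$$

So there is a constant $c_1>0$ with the following property. With probability tending to one, for all $x\in[-c_1,1/L+c_1]$ the maximizer in (16) lies in $(-1,1)$, and

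$$1/C\le J''(x)\le C.\tag{18}$$

If $L\to\infty$ and $x=o_P(1)$, then (17) gives more precisely

$$J(x)=\frac{x^2}{2V}\,(1+o_P(1)).\tag{19}$$

It remains to estimate $D$ when $h=O(\sigma)$. Up to a term independent of $k$, $\log q_k=\ell_k+\eta_k$. Thus

$$D=\frac1{S'}\sum_kr_kY_k(\ell_k+\eta_k)-\frac1S\sum_kf_kX_k(\ell_k+\eta_k).$$

By (8), the two sums have means $1/L$ and $\sum_k f_k\ell_k$. Both have variance $O(\epsilon^2)$, as do $S$ and $S'$. Hence

$$D=\frac1L+\delta+O_P(\epsilon),\qquad \delta=-\sum_k(f_k-r_k)\ell_k.\tag{20}$$

The offset $1/L$ is the source of the gain. It moves $D$ away from the minimum of $J$, so that RE responds linearly to a change of spectrum, while $K$ responds quadratically.

We also need a sharp bound on $\delta$. Use Young's inequality $y(x-1)\le\varphi(x)+e^y-1-y$ with $x=f_k/r_k$ and $y=\pm\lambda\ell_k$, where $0<\lambda\le1$. For any set $I$ of bands it gives

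$$\Big|\sum_{k\in I}(f_k-r_k)\ell_k\Big|\le\frac1\lambda\sum_{k\in I}d_k+\frac\lambda2(1+C\lambda)\sum_{k\in I}r_k\ell_k^2.$$

For $I=B$ we take $\lambda=n^{1/8}\sqrt\sigma$ and obtain $o(\sqrt\sigma)$. For the complement we take $\lambda=\sqrt{2h_0/V}$ and obtain $\sqrt{2Vh_0}+O(\sigma)$; if $h_0=0$, that sum vanishes. Since $U\ge h_0/\sigma$, the number $w=\delta/\sqrt{2V\sigma}$ is bounded and satisfies

$$|w|\le\sqrt U+o(1),\tag{21}$$

with a nonrandom error term.

We can now *prove the claims for bounded $\kappa$*. Here $1/L=\sqrt{2V\kappa\sigma}\to0$. For $h=O(\sigma)$, Eqs. (16), (19) and (20) give

$$K-R=\sigma(\sqrt\kappa+w)^2+o_P(\sigma).$$

Taking $f=r$ and using (11), we find

$$t_R(\alpha)=m_q+(z-\kappa)\sigma+o_P(\sigma).\tag{22}$$

Together with (14), this yields

$$\pi_R=E\,\Phi\big(U+\kappa-(\sqrt\kappa+w)^2-z\big)+o(1).\tag{23}$$

By (21), $(\sqrt\kappa+w)^2\ge(\sqrt\kappa-\sqrt U)_+^2-o(1)$. Subtracting (14) from (23) proves the upper bound in (7).

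To attain it, divide the bands into triples. On each triple choose a vector of maximum norm one that is orthogonal to $1$ and $\ell$ with weights $r$. Join these vectors, put zero on any leftover bands, and rescale. By (4), the result is a bounded vector $\ell'$ with

$$\sum_k r_k\ell'_k=\sum_k r_k\ell_k\ell'_k=0,\qquad\sum_k r_k\ell_k'^2=V.$$

For fixed numbers $u,w$ with $w^2\le u$, and for large $n$, consider the spectrum

$$f_k=r_k\Big[1+\sqrt{2\sigma/V}\,\big(-w\ell_k+\sqrt{u-w^2}\,\ell'_k\big)\Big].$$

It has $\delta=w\sqrt{2V\sigma}$ and $h/\sigma\to u$. Its set $B$ is eventually empty, so $U\to u$.

Choosing $w=-\min(\sqrt u,\sqrt{\lim\kappa})$ realizes in the limit the expression in (6), which proves (i). Choosing $w=\sqrt u$ gives $\pi_K\to\Phi(u-z)$ and

$$\pi_R=\Phi(-2\sqrt{\kappa u}-z)+o(1)\le\alpha+o(1).$$

Since $u$ is arbitrary, (iii) follows.

It remains to *prove the claims for $\kappa\to\infty$*. Now $\epsilon\ll\sqrt\sigma\ll1/L$. By (18), with probability tending to one, $J'(x)\asymp1/L$ whenever $Lx$ is close to one. For $f=r$, Eqs. (20) and (9) therefore give $J(D)=J(1/L)+O_P(\sigma)$. Hence

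$$t_R=m_q-J(1/L)+O_P(\sigma).$$

Take $f=r^{(1+\theta)}$ with $L\sigma\ll|\theta|=O(\sqrt\sigma)$. Taylor expansion gives $h\sim V\theta^2/2$, $\delta\sim-V\theta$ and $d_k\le C\theta^2/n$, so $B$ is eventually empty. By (9), $\epsilon\ll|\theta|\ll1/L$. Thus $D-1/L=-V\theta(1+o_P(1))$, and

$$R-t_R=J(1/L)-J(D)+O_P(\sigma).$$

With probability tending to one, $J(1/L)-J(D)$ has the sign of $\theta$ and size $\asymp|\theta|/L\gg\sigma$. So $\pi_R\to1$ for $\theta>0$, and $\pi_R\to0$ for $\theta<0$.

If $0<\theta\ll\sqrt\sigma$, then (14) gives $\pi_K\to\alpha$. This proves (ii), and with (15) it proves (i). If $\theta=-\sqrt{2u\sigma/V}$ with fixed $u>0$, then $\pi_K\to\Phi(u-z)$, which proves (iii). ∎

Our second point is that the gain does not require renormalizing the reference anew for each window. Define $q^*=q^{(\beta^*)}$, with $0\le\beta^*\le1$, by

$$\sum_k(q_k-q_k^*)\log q_k=\frac1L.\tag{24}$$

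The left side is $-\Lambda'(\beta^*-1)$, so by the argument before (18) there is a unique solution with probability tending to one. Otherwise put $q^*=q$. This spectrum is computed once, from the reference alone, and $K^*=K(p|q^*)$ is an ordinary KL entropy. For any fixed $\alpha'\in(\alpha,1)$:

**(iv)** *For all $M\le L$, with probability tending to one over the reference, every spectrum $p$ with $R>t_R(\alpha)$ also has $K^*>t_{K^*}(\alpha')$.*

**(v)** *The same holds for $K$ in place of $K^*$ if $\limsup\Phi(\kappa-z)<\alpha'$. This boundary is sharp: if $\liminf\Phi(\kappa-z)>\alpha'$, then $\liminf\,\sup_f[\pi_R(\alpha,f)-\pi_K(\alpha',f)]>0$.*

The inclusions of alarms in (iv) and (v) use the model (3) only for the background. The seizure may be non-Gaussian, nonlinear or nonstationary. At an arbitrarily small increase of the false alarm probability, $K^*$ detects every event that RE detects. So does $K$ when $\kappa\to0$.

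To prove (iv), note that $\beta^*-1=-J'(1/L)$ on the event where (18) holds. Hence $\beta^*-1=O_P(1/L)$, and (11) applies with $s=q^*$. On the same event, (16) gives

$$K^*-R=J(D)-J(1/L)-J'(1/L)(D-1/L).$$

For $f=r$ this is $O_P(\epsilon^2)=o_P(\sigma)$, by (18) and (20). Thus both $K^*$ and $R$ equal $m_{q^*}+W_{q^*}+o_P(\sigma)$. With $z'=\Phi^{-1}(1-\alpha')<z$, Eq. (11) gives

$$t_R(\alpha)-t_{K^*}(\alpha')=(z-z')\sigma_{q^*}+o_P(\sigma).$$

This is positive with probability tending to one, because $\sigma_{q^*}\ge\sigma/C$. By (2), $K^*\ge R$ for every $p$, and (iv) follows.

For the first part of (v), $\kappa$ is bounded, and (22) gives

$$t_R(\alpha)-t_K(\alpha')=(z-\kappa-z')\sigma+o_P(\sigma).$$

The hypothesis says that $\liminf(z-\kappa-z')>0$, and we conclude with (1).

For the second part, suppose that $\kappa$ has a finite limit $\kappa_0$. Take $u=\kappa_0$ and $w=-\sqrt{\kappa_0}$ in the construction above. The difference of detection probabilities tends to $\Phi(2\kappa_0-z)-\Phi(\kappa_0-z')>0$. If $\kappa\to\infty$, claim (ii) gives the limit $1-\alpha'$. ∎

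Finally, Eq. (20) bears on the condition $T_{\rm eff}\ge1$, which was imposed in [5] and shown in [1,2] to be unnecessary for $\Delta H\le0$. Since $1/T_{\rm eff}=1-J'(D)$, we have $T_{\rm eff}>1$ with probability tending to one whenever $LD\to1$ in probability. This is the case in (ii), so imposing the condition does not remove the gain.

It is also the case when $f=r$ and $L=M\ll n$. By symmetry, each of two windows with the same true spectrum is then hotter than the other. The condition can therefore be met through estimation noise alone, which supports the objection in [2] to choosing references by it.

Our results are asymptotic and concern detection in one channel, not localization of a focus. They do not cover overlapping smoothing kernels, or backgrounds that violate (4). For orientation only, the settings of [1] amount to roughly $n=21$ bands with $M=L=33$. For large $M=L$, Eq. (5) gives

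$$\kappa\approx\frac1{\sqrt6\,VM\|r\|}\le\frac{\sqrt n}{\sqrt6\,VM},$$

which is about $0.06/V$ for those settings. Unless $V$ is small, this lies on the side of the threshold where RE gains little, in agreement with the observations in [1,2]. With lighter smoothing or much longer windows, their conclusion fails for $K(p|q)$ but holds for $K(p|q^*)$.
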